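# A pointwise proof of the sharp Young inequality with power weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Guo–Fan–Wu–Zhao characterization of Young's convolution inequality with power weights, on $\mathbb Z^n$ and on $\mathbb R^n$, including all endpoints. For sufficiency, we bound the integrand of the dual trilinear form pointwise by a few terms that can be integrated by Tonelli's theorem. We use neither Kerman's theorem nor the Hardy–Littlewood–Sobolev inequality, and no interpolation, rearrangement or maximal function. We also correct an endpoint omission in the original statement.

## 1. The theorem

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We treat three settings together:

- *discrete:* $G=\mathbb Z^n$ with counting measure, and $w(x)=\langle x\rangle^n$;
- *homogeneous:* $G=\mathbb R^n$ and $w(x)=|x|^n$;
- *inhomogeneous:* $G=\mathbb R^n$ and $w(x)=\langle x\rangle^n$.

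For $1\le q,q_1,q_2\le\infty$ and $s,s_1,s_2\in\mathbb R$, the problem is to decide when
$$
\|w^{s/n}(f*g)\|_q\le C\,\|w^{s_1/n}f\|_{q_1}\|w^{s_2/n}g\|_{q_2}\qquad\text{for all } f,g. \tag{1}
$$
Put
$$
(u_1,u_2,u_3)=\Big(\frac1{q_1},\frac1{q_2},1-\frac1q\Big),\qquad (a_1,a_2,a_3)=\Big(\frac{s_1}n,\frac{s_2}n,-\frac sn\Big),
$$
$$
b_i=u_i+a_i,\qquad U=u_1+u_2+u_3,\qquad B=b_1+b_2+b_3 .
$$

**Theorem.** *In the discrete setting, (1) holds if and only if the following conditions hold whenever $\{i,j,k\}=\{1,2,3\}$.*

- **(C1)** *$a_i+a_j\ge0$; and if $u_i+u_j<1$, then $b_i+b_j>1$.*
- **(C2)** *$B\ge2$; and if $U<1$, then $B>2$.*
- **(C3)** *If $B=2$ and $a_i+a_j=0<a_k$, then $\max(u_i,u_j)<1<u_i+u_j$.*

*In the homogeneous setting, (1) holds if and only if (C1)–(C3) hold and $B=2$. In the inhomogeneous setting, it holds if and only if (C1)–(C3) hold and $U\le2$.*

### Previous results

In the homogeneous setting, the case $q_2=\infty$ contains the Hardy–Littlewood–Sobolev (HLS) inequality and the Stein–Weiss inequality [SW]. Kerman [K] proved sufficiency for $1<q,q_1,q_2<\infty$, and Bui [B] found necessary conditions. Nursultanov and Tikhonov [NT] obtained a characterization for $1<q,q_1<\infty$ and $1<q_2\le\infty$, relying on Kerman's theorem when $q_2<\infty$. Toft, Johansson, Pilipović and Teofanov [TJPT] gave partial results in the inhomogeneous setting.

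Guo, Fan, Wu and Zhao [GFWZ, Theorems 1.1–1.3] treated the full range in all three settings. Theirs is the only treatment of the full range that I know. They divide the parameters into four families and handle these by embeddings, duality reductions and auxiliary convolution estimates. For the main critical family they quote Kerman's theorem, in a form that includes Stein–Weiss, and transfer it to $\mathbb Z^n$.

### What is new

**The proof.** Sections 2–4 prove all three characterizations from first principles. A single pointwise argument, with two cases, gives sufficiency in all three settings. The inequalities of Kerman, Stein–Weiss and HLS are thus consequences of the argument rather than inputs to it.

**A correction.** Condition $\mathcal A_4$ of [GFWZ], as printed in the arXiv version, ends with

> $q\ne\infty$, $q_1,q_2\ne1$, if $s=s_1$ or $s=s_2$.

The words "or $s_1+s_2=0$" must be added. Without them, Theorems 1.1–1.3 there are false. Section 5 gives a counterexample and checks that, with this addition, those three theorems are exactly the Theorem above.

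Some ingredients are standard. The symmetric trilinear form, and the observation that its two largest variables are comparable, are used for instance in [T]. Cutting at a scale determined by the size of a function is familiar from the proof of the Marcinkiewicz theorem and from the proofs of HLS in [H] and [LL, §4.3].

## 2. The symmetric form

Implicit constants depend only on $n$ and the exponents. Let
$$
\Gamma=\{(x_1,x_2,x_3)\in G^3:\ x_1+x_2+x_3=0\}.
$$
We give $\Gamma$ the measure $dx_i\,dx_j$, which is the same for every pair $i\ne j$. By positivity and $L^p$ duality, (1) is equivalent to
$$
\int_\Gamma\ \prod_{i=1}^3 w(x_i)^{-a_i}F_i(x_i)^{u_i}\ \lesssim\ \prod_{i=1}^3\|F_i\|_1^{u_i}\qquad\text{for all } 0\le F_i\in L^1(G). \tag{2}
$$
Here $0^0=1$. This is the right convention when $u_i=0$, because the constant $1$ is the largest function in the unit ball of $L^\infty$. Both (2) and the conditions of the Theorem are invariant under permutations of the indices.

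We need one elementary integral. For fixed $\alpha,\beta>0$,
$$
\int_G\min\{(\lambda w)^{\alpha},(\lambda w)^{-\beta}\}\,\frac{dx}{w}\lesssim1\qquad\text{uniformly in }\lambda>0. \tag{3}
$$
Indeed, $\{w\le R\}$ has measure $O(R)$ for all $R>0$. Hence each shell $\{2^j\le\lambda w<2^{j+1}\}$ has measure $O(1)$ with respect to $dx/w$, and (3) follows by summing two geometric series.

## 3. Sufficiency

Assume the conditions of the Theorem. We may suppose that $\int F_i=1$. After averaging with a fixed positive probability density, we may also suppose that $F_i>0$. Write $F_i$ for $F_i(x_i)$, and note that
$$
\int_\Gamma F_iF_j=1\qquad(i\ne j).
$$

If $B=2$ and all $a_i$ vanish, (2) is the classical Young inequality. In that case $\sum(1-u_i)=1$, so the integrand is
$$
(F_2F_3)^{1-u_1}(F_1F_3)^{1-u_2}(F_1F_2)^{1-u_3}\le F_2F_3+F_1F_3+F_1F_2 .
$$
We exclude this case from now on.

By symmetry, it suffices to bound the integral over
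$$
\Omega=\{x\in\Gamma:\ |x_3|\le\min(|x_1|,|x_2|),\ \ F_2\le F_1\}.
$$
On $\Omega$ we have $|x_1|/2\le|x_2|\le2|x_1|$. Set
$$
L=w(x_1),\qquad M=w(x_3),\qquad c=a_1+a_2\ge0,\qquad v=u_1+u_2 .
$$
The integrand of (2) is then comparable to
$$
I=L^{-c}M^{-a_3}F_1^{u_1}F_2^{u_2}F_3^{u_3}.
$$
Also set
$$
r=M/L\le1,\qquad m=M^{2-B}\le1,\qquad t_i=MF_i .
$$
The bound $m\le 1$ holds because either $B=2$, or $B>2$ and $w\ge1$.

Use $(x_1,x_3)$ as coordinates on $\Omega$. For $\alpha,\beta>0$, the integrals over slices of $\Omega$ satisfy the following bounds, uniformly in the other coordinate:
$$
\begin{gathered}
\int r^\alpha\,\frac{dx_1}{L}\lesssim1,\qquad
\int r^\alpha\,\frac{dx_3}{M}\lesssim1,\\[2pt]
\int\min(t_1^{\alpha},t_1^{-\beta})\,\frac{dx_3}{M}\lesssim1,\qquad
\int m\,\frac{dx_3}{M}\lesssim1\ \ \text{if } B>2 .
\end{gathered} \tag{4}
$$
These follow from (3) with $\lambda=1/M$, $1/L$, $F_1(x_1)$ and $1$, respectively.

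### Case 1: $v<1$

By (C1), $\alpha:=b_1+b_2-1>0$. Put $X=LF_1$ and $Y=MF_3$. Since $F_2\le F_1$,
$$
I\le L^{-1-\alpha}M^{-b_3}X^vY^{u_3}=\frac{m\,r^\alpha}{LM}\,X^vY^{u_3}.
$$
Because $v,u_3\in[0,1]$, we have $X^vY^{u_3}\le XY+X+Y$ whenever $\max(X,Y)\ge1$ or $U=v+u_3\ge1$. Otherwise $X^vY^{u_3}\le1$, and $B>2$ by (C2). Therefore
$$
I\le F_1F_3+F_1\frac{r^\alpha}{M}+F_3\frac{r^\alpha}{L}+\mathbf 1_{\{B>2\}}\,\frac mM\,\frac{r^\alpha}{L}.
$$
By (4) and Tonelli's theorem, each term has integral $O(1)$ over $\Omega$.

### Case 2: $v\ge1$

Write
$$
I=r^cM^{-B}\,t_1^{u_1}t_2^{u_2}t_3^{u_3},
$$
and split $\Omega$ according to the size of $\tau=\max(t_2,t_3)=MF$, where $F=\max(F_2,F_3)$.

**The part where $\tau\ge1$.** Since $t_2^{u_2}=t_2^{1-u_1}t_2^{v-1}\le t_1^{1-u_1}\tau^{v-1}$, we have
$$
I\le M^{-B}t_1\tau^{U-1}\le F_1F .
$$
If $U\le2$, the last inequality follows from $M^{-B}\le M^{-2}$ and $\tau^{U-1}\le\tau$. Suppose instead that $U>2$. By (C1), $B\ge U>2$, so we are in the discrete setting, where $F\le1\le M$. The middle term then equals $M^{U-B}F_1F^{U-1}$, which is again at most $F_1F$. Finally, $\int_\Gamma F_1F\le2$.

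**The part where $\tau<1$.** Here $t_2\le\min(t_1,1)$ and $t_3\le1$, so
$$
I\le\frac{F_1}{M}\cdot m\cdot r^c\cdot\min\big(t_1^{\,v-1},\,t_1^{\,u_1-1}\big).
$$
Each of the last three factors is at most $1$. By (4), at least one of them has integral $O(1)$ against $dx_3/M$:

- If $B>2$, the first does.
- If $c>0$, the second does.
- If $B=2$ and $c=0$, the third does. Indeed, (C1) gives $a_3\ge|a_1|=|a_2|$. The $a_i$ do not all vanish, so $a_3>0$, and (C3) gives $u_1<1<v$.

Integrating first in $x_3$ and then in $x_1$ gives $O(\int F_1)=O(1)$. This proves sufficiency in all three settings. ∎

## 4. Necessity

### The discrete setting

Assume (2). Let $\delta_y$ be the indicator of $\{y\}$, and let $h_R=w^{-1}\mathbf 1_{\{|x|\le R\}}$, so that $\|h_R\|_1\asymp\log R$ for $R\ge2$. The sum $\sum_{|x|\le R}w^{-\gamma}$ grows like a positive power of $R$ if $\gamma<1$, and like $\log R$ if $\gamma=1$. Hence
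$$
\sum_{|x|\le R}w(x)^{-\gamma}\lesssim(\log R)^\theta\ \ (R\ge 2)\quad\Longrightarrow\quad \gamma\ge1,\ \text{ and }\ \gamma>1\text{ if }\theta<1. \tag{5}
$$
By symmetry, we need only consider $(i,j,k)=(1,2,3)$.

**(C1).** Testing (2) on $(\delta_y,\delta_{-y},\delta_0)$ gives $w(y)^{-a_1-a_2}\lesssim1$ for all $y$, so $a_1+a_2\ge0$. Testing on $(h_R,h_R,\delta_0)$ gives
$$
\sum_{|x|\le R}w(x)^{-b_1-b_2}\lesssim(\log R)^{u_1+u_2}.
$$
Now apply (5).

**(C2).** Test on $(h_{4R},h_{4R},h_{4R})$, and keep only the terms with $|x_1|\le R$ and $2|x_1|\le|x_2|\le3|x_1|$. For these terms $|x_1|\le|x_3|\le4|x_1|$, so the three weights are comparable. Each $x_1$ has $\gtrsim w(x_1)$ partners $x_2$. Thus
$$
\sum_{|x|\le R}w(x)^{1-B}\lesssim(\log R)^U,
$$
and (5) applies again.

**(C3).** Suppose that $B=2$ and $a_1+a_2=0<a_3$. Then $u_1+u_2+b_3=2$. Apply (2) to $F_1(\cdot-y)$, $F_2(\cdot+y)$ and $F_3$. For fixed $x_1,x_2$,
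$$
w(x_1+y)^{-a_1}\,w(x_2-y)^{-a_2}\to1\qquad\text{as }|y|\to\infty .
$$
By Fatou's lemma, (2) also holds with $(a_1,a_2,a_3)$ replaced by $(0,0,a_3)$. We may therefore assume that $a_1=a_2=0$. By what we have already proved, (C1) holds for these exponents too.

If $u_1=1$, then $u_2+u_3<b_2+b_3=1$, which contradicts (C1). So $u_1<1$, and likewise $u_2<1$.

Since $b_1+b_2=u_1+u_2$, (C1) also gives $u_1+u_2\ge1$. Suppose that equality holds. Then $b_3=1$ and $u_3<1$. Test on $F_1=F_2=\mathbf 1_{\{|x|\le2R\}}$ and $F_3=h_R$, keeping the terms with $|x_1|,|x_3|\le R$. This gives
$$
R^n\log R\lesssim R^n(\log R)^{u_3},
$$
which fails for large $R$. Hence $u_1+u_2>1$.

### The two settings on $\mathbb R^n$

Assume (2) on $\mathbb R^n$. Let $e=(1,0,\dots,0)$, and let $Q_1,Q_2,Q_3$ be the balls of radius $1/8$ centred at $e/4$, $e/4$ and $-e/2$. The set $\Gamma\cap(Q_1\times Q_2\times Q_3)$ has positive measure.

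For each $i$, the balls $\nu+Q_i$ with $\nu\in\mathbb Z^n$ are disjoint, and $|x|\asymp\langle x\rangle\asymp\langle\nu\rangle$ on $\nu+Q_i$. Testing (2) on the functions $\sum_\nu F_i(\nu)\mathbf 1_{\nu+Q_i}$ therefore gives the discrete inequality (2). So (C1)–(C3) hold.

Finally, test on $F_i=\mathbf 1_{\varepsilon Q_i}$. In the homogeneous setting this gives $\varepsilon^{n(2-B)}\lesssim1$ for all $\varepsilon>0$, so $B=2$. In the inhomogeneous setting it gives $\varepsilon^{n(2-U)}\lesssim1$ for $0<\varepsilon\le1$, so $U\le2$. The Theorem is proved. ∎

## 5. Comparison with the statement in [GFWZ]

This section is not needed for the proof. We first note that (C1) can be restated as follows: for every pair $i\ne j$,
$$
a_i+a_j\ge0,\qquad b_i+b_j\ge1,\qquad\text{and}\qquad b_i+b_j=1\ \Rightarrow\ a_i+a_j=0,\ \ u_i+u_j=1 .
$$
Write $t^+=\max(t,0)$. Since $1/q+s/n=1-b_3$, the four conditions of [GFWZ] read as follows in our notation.

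- $\mathcal A_1$: (C1) holds, and $1+(1-b_3)^+<b_1^++b_2^+$.
- $\mathcal A_2$: all $a_i=0$, $U=2$, and some $u_i=1$.
- $\mathcal A_3$: all $a_i+a_j\ge0$; $a_1+a_2=0$; $u_1+u_2=1$; $b_1,b_2\ge0$; and $b_3>1$.
- $\mathcal A_4$: all $a_i+a_j\ge0$; all $b_i+b_j>1$; $B=2$; $U\ge1$; and $\max_iu_i<1$ if $a_1+a_3=0$ or $a_2+a_3=0$.

Let $\mathcal A_4^*$ be $\mathcal A_4$ with $\max_i u_i<1$ required also when $a_1+a_2=0$, that is, when $s_1+s_2=0$.

**Proposition.** *Conditions (C1)–(C3) hold with $B>2$ if and only if $\mathcal A_1$ or $\mathcal A_3$ holds. They hold with $B=2$ if and only if $\mathcal A_2$ or $\mathcal A_4^*$ holds.*

*Proof.* When $B>2$, conditions (C2) and (C3) are automatic. Both $\mathcal A_1$ and $\mathcal A_3$ imply (C1), so for the first assertion we may assume (C1).

- If $b_3\le1$, then $\mathcal A_3$ fails and $b_1,b_2\ge0$. The inequality in $\mathcal A_1$ then says exactly that $B>2$.
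- If $b_3>1$, then $B>2$ and $b_1^++b_2^+\ge b_1+b_2\ge1$. Either $b_1^++b_2^+>1$, which is $\mathcal A_1$, or equality holds throughout, which is $\mathcal A_3$.

For the second assertion, both sides require $B=2$, so assume this. If all $a_i$ vanish, then (C1)–(C3) hold. So does $\mathcal A_2$ or $\mathcal A_4^*$, according to whether or not some $u_i$ equals $1$.

Suppose that the $a_i$ do not all vanish. Then $\mathcal A_2$ fails, and $\mathcal A_4^*$ directly implies (C1)–(C3). Conversely, assume (C1)–(C3), so that $U\ge1$. If $a_i+a_j>0$, then $b_i+b_j>1$ by (C1). If $a_i+a_j=0$, then $a_k>0$ by (C1). In that case (C3) gives $u_i,u_j<1$ and $b_i+b_j=u_i+u_j>1$, whence also $u_k<b_k<1$. Thus $\mathcal A_4^*$ holds. ∎

The condition $U\le2$ is the same as $1+1/q\ge1/q_1+1/q_2$. Hence our Theorem is precisely Theorems 1.1–1.3 of [GFWZ], with $\mathcal A_4^*$ in place of $\mathcal A_4$.

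**The correction is necessary.** On $\mathbb Z$, take
$$
(q,q_1,q_2)=(1,1,2),\qquad(s,s_1,s_2)=\big(-\tfrac12,-\tfrac14,\tfrac14\big).
$$
Then $u=(1,\frac12,0)$, $a=(-\frac14,\frac14,\frac12)$ and $b=(\frac34,\frac34,\frac12)$, so $\mathcal A_4$ holds as printed. Let
$$
f=\delta_{-N},\qquad g=\sum_{\nu=1}^N\nu^{-1/2}\,\delta_{N+\nu}.
$$
The left side of (1) is $\sum_{\nu=1}^N\nu^{-1/2}\langle\nu\rangle^{-1/2}\asymp\log N$. The product of the norms on the right is
$$
\asymp N^{-1/4}\cdot N^{1/4}(\log N)^{1/2}=(\log N)^{1/2}.
$$
So (1) fails on $\mathbb Z$, and by Section 4 it also fails in both settings on $\mathbb R$.

The omission enters at the last duality step of [GFWZ, §3.6]. Duality permutes the three quantities $s_1-s$, $s_2-s$ and $s_1+s_2$, but only the first two are assumed positive there. The same correction applies to the modulation space results [GFWZ, Theorems 1.4 and 1.5], which are deduced from the discrete theorem.

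## References

[B] H.-Q. Bui, *Weighted Young's inequality and convolution theorems on weighted Besov spaces*, Math. Nachr. 170 (1994), 25–37.

[GFWZ] W. Guo, D. Fan, H. Wu and G. Zhao, *Sharp weighted convolution inequalities and some applications*, Studia Math. 241 (2018), 201–239; arXiv:1602.02859.

[H] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[K] R. A. Kerman, *Convolution theorems with weights*, Trans. Amer. Math. Soc. 280 (1983), 207–219.

[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[NT] E. Nursultanov and S. Tikhonov, *Weighted norm inequalities for convolution and Riesz potential*, Potential Anal. 42 (2015), 435–456; arXiv:1307.0206.

[SW] E. M. Stein and G. Weiss, *Fractional integrals on $n$-dimensional Euclidean space*, J. Math. Mech. 7 (1958), 503–514.

[T] T. Tao, *Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations*, Amer. J. Math. 123 (2001), 839–908.

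[TJPT] J. Toft, K. Johansson, S. Pilipović and N. Teofanov, *Sharp convolution and multiplication estimates in weighted spaces*, Anal. Appl. 13 (2015), 457–480; see also arXiv:1301.5978.
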